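\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ov}{\overline}
\newcommand{\vep}{\varepsilon}
\newcommand{\ex}{{\rm e}}
\newcommand{\MDA}{{\rm MDA}}
\newcommand{\1}{\mathbf 1}

\begin{document}
\title[A short proof of precise large deviations]{A short proof of precise large deviations for $m$-dependent subexponential variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the precise large deviation theorem of Mikosch and Rodionov for $m$-dependent stationary sequences with lognormal-type tails. It rests on a union bound over the position of the largest summand and on one exponential moment. The same inequalities yield their theorem for regularly varying tails. We also make explicit two conditions which the original proof uses, and show that the theorem is false without either of them.
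\end{abstract}
\maketitle

\section{Introduction}
Let $(X_t)_{t\in\mathbb Z}$ be a strictly stationary sequence of centered random variables, each distributed like $X$ with distribution function $F$. Put
\[
S_n=X_1+\cdots+X_n\,,\qquad \ov F=1-F\,,\qquad S(x)=-\log\ov F(x)\,.
\]
The sequence is {\em $m$-dependent} if $(X_t)_{t\le s}$ and $(X_t)_{t>s+m}$ are independent for every $s$. We are concerned with the approximation $\P(S_n>x)\sim n\ov F(x)$ for such sequences.

\subsection{Two classes of subexponential distributions}
We use the terminology of \cite{MR}. A non-negative random variable $Z$ is subexponential if $\P(Z_1+Z_2>x)\sim2\,\P(Z>x)$ as $x\to\infty$ for independent copies $Z_1,Z_2$. We write $F\in\mathcal S$ if $X^+$ is subexponential and the tails are balanced:
\begin{equation}\label{balance}
\P(X>x)/\P(|X|>x)\to p_+>0\,,\qquad x\to\infty\,.
\end{equation}
Two subclasses of $\mathcal S$ will appear.
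\begin{itemize}
\item {\bf LN}: the function $S$ is slowly varying and $S(x)/\log x\to\infty$. The model case is the lognormal distribution. All moments of $X$ are finite.
\item {\bf RV}$(\alpha)$: the tail $\ov F$ is regularly varying with index $-\alpha$. We only consider $\alpha>2$.
\end{itemize}
In both cases $\sigma^2=\E[X^2]$ is positive and finite.

\subsection{Earlier work on precise large deviations}
For iid summands, the regions $x>t_n$ in which $\P(S_n>x)\sim n\ov F(x)$ holds uniformly are well understood; see Nagaev \cite{N}, Rozovskii \cite{R} and the general theory of Denisov, Dieker and Shneer \cite{DDS}. Dependent sequences with regularly varying tails were treated by Mikosch and Samorodnitsky \cite{MS} and by Mikosch and Wintenberger \cite{MW13,MW16}, among others.

Mikosch and Rodionov \cite[Theorem~3.1]{MR} obtained the approximation for $m$-dependent sequences with $F\in{\bf LN}$, and theirs is the only proof we know. It distinguishes whether none, one or several of the $|X_i|$ exceed a level $g(x)$. The case of several exceedances is subdivided according to their distance and uses the iid large deviation result. The case of one exceedance is subdivided according to its size and uses integration by parts and a discretization. Prokhorov's inequality for recentered truncated sums is applied repeatedly, in both the lower and the upper bound.

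\subsection{Aims and method of this paper}
We prove this theorem without counting exceedances. We single out the largest summand $X_i$, remove its $2m$ neighbors, and cap the other summands from above at a level $b$. Their sum $T_i$ is independent of $X_i$. Since $X_i$ dominates its neighbors, clusters of moderately large values need no separate treatment. Since capping can only decrease the mean, no recentering is needed. With a suitable $b$, the single estimate $\E[\ex^{T_i/b}]\le2$ then controls both the event that no summand is large and the main term. The lower bound only needs Chebyshev's inequality.

The individual devices are known. Selecting the largest summand is the basis of the simulation estimator of Asmussen and Kroese \cite{AK}. Our exponential estimate is of the type found in \cite{FN} and \cite[Lemma~2.1]{DDS}, and it is carried over to $m$-dependent variables by the convexity argument of Hoeffding \cite[Section~5]{H}. The disjoint events in the lower bound are classical; cf.\ \cite{DDS,MR}. From \cite{MR} we keep the removal of the neighbors and the idea of playing the tail of a truncated sum against the growth of $\ov F(x-y)/\ov F(x)$. Our contribution is the way these are combined.

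The statement in \cite{MR} needs two corrections. Its proof applies the tail independence condition at negative as well as positive lags, and it uses a bound on $g$ which does not follow from the listed hypotheses. We state both as assumptions in Section~\ref{sec:prelim}, the second in a weaker form than in \cite{MR}. The theorems are given in Section~\ref{sec:main}, and Section~\ref{sec:sharp} shows that both corrections are unavoidable. The proofs in Sections~\ref{sec:proof} and~\ref{sec:proofrv} do not depend on Section~\ref{sec:sharp} and use no result of \cite{MR}. Our comments on \cite{MR} refer to its arXiv version.

\section{Preliminaries}\label{sec:prelim}
\subsection{The Gumbel maximum domain of attraction}
A distribution with infinite right endpoint belongs to $\MDA(\Lambda)$ if and only if, for some $z$,
\begin{equation}\label{mises}
\ov F(x)=c(x)\exp\Big(-\int_z^x\frac{du}{a(u)}\Big)\,,\qquad x>z\,,
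\end{equation}
where $c(x)$ has a limit in $(0,\infty)$ and the {\em auxiliary function} $a$ is positive and absolutely continuous with $a'(x)\to0$. In this case $a(x)=o(x)$ and
\begin{equation}\label{gumbel}
\ov F(x+y\,a(x))/\ov F(x)\to\ex^{-y}\,,\qquad x\to\infty\,,\quad y\in\mathbb R\,;
\end{equation}
see \cite[Section~3.3]{EKM}. Relation \eqref{gumbel} determines $a$ up to asymptotic equivalence.

\subsection{Condition (C)}
Let $F\in\MDA(\Lambda)\cap{\bf LN}$. The conditions of \cite[Section~2.3]{MR} involve a positive function $g$ and a sequence $t_n\to\infty$.
\begin{enumerate}
\item[$\bf C_1$] $g(x)\uparrow\infty$ and $g(x)=O(x/S(x))$ as $x\to\infty$.
\item[$\bf C_2$] $S(g(x))\sim S(x)$ as $x\to\infty$, $g(t_n)/\sqrt n\to\infty$, and the partial sums $S_n'$ of iid copies $X_i'$ of $X$ satisfy
\begin{equation}\label{iid}
\lim_{n\to\infty}\sup_{x>\delta t_n}\Big|\frac{\P(S_n'>x)}{n\ov F(x)}-1\Big|=0\,,\qquad\delta>0\,.
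\end{equation}
\item[$\bf C_3$] $(X_t)$ is $m$-dependent for some $m\ge1$ and, for $\vep>0$ and $1\le|j|\le m$,
\begin{equation}\label{pair}
\P\big(|X_0|>\vep g(x)\,,|X_j|>\vep x\big)=o(\ov F(x))\,,\qquad x\to\infty\,.
\end{equation}
\end{enumerate}

\noindent{\bf The lags in $\bf C_3$.} In \cite{MR} relation \eqref{pair} is displayed for $j=1,\ldots,m$ only. It is used there for both signs of $j$, for example in the bound for the term $J_2$ in Section~6.

\smallskip
\noindent{\bf The relation between $g$ and $a$.} We will use
\begin{equation}\label{ga}
g(x)=O(a(x))\,,\qquad x\to\infty\,.
\end{equation}
The proof in \cite{MR} relies on the stronger relation $g(x)=o(a(x))$. It is deduced there from $\bf C_1$ and
\begin{equation}\label{claim}
a(x)S(x)/x\to\infty\,,
\end{equation}
which is attributed to the monotone density theorem. This is correct if $a$ can be chosen eventually non-decreasing, as for the lognormal distribution, because then \eqref{mises} gives $x/(2a(x))\le S(x)-S(x/2)+o(1)=o(S(x))$. In general even \eqref{ga} may fail; see Example~\ref{ex:dips}.

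The next lemma compares $\sqrt n$ with the two scales $x/S(x)$ and $a(x)$. Its second assertion expresses the insensitivity of $\ov F$ to shifts of order $\sqrt n$, which is familiar from the iid theory; cf.\ \cite{DDS}.

\begin{lemma}\label{lem:scale}
Assume $\bf C_1$ and $\bf C_2$, and let $x=x_n>\delta t_n$ for some $\delta>0$. Then $\sqrt n=o(x/S(x))$ and $\sqrt n=o(a(x))$.
\end{lemma}
\begin{proof}
The first assertion follows from $g(t_n)\le g(x/\delta)=O(x/S(x))$. If the second fails, then $\sigma\sqrt n/a(x)\to\lambda\in(0,\infty]$ along a subsequence. At most one summand is strictly larger than all others, so
\[
\frac{\P(S_n'>x)}{n\ov F(x)}\ge\E\bigg[\frac{\ov F\big(\max(x-S_{n-1}',X_1',\ldots,X_{n-1}')\big)}{\ov F(x)}\bigg]\,.
\]
As $x/\sqrt n\to\infty$, the maximum equals $x-S'_{n-1}$ with probability tending to one. By the central limit theorem, \eqref{gumbel} and the monotonicity of $\ov F$, the ratio in brackets converges in distribution on $[0,\infty]$ to $\ex^{\lambda N}$, with $N$ standard normal. Fatou's lemma and \eqref{iid} give $1\ge\E[\ex^{\lambda N}]>1$, a contradiction.
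\end{proof}

\section{Main results}\label{sec:main}
\subsection{$X$ has lognormal-type tails}
The following is Theorem~3.1 of \cite{MR}, with the two corrections described above. We prove it in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
Let $(X_t)$ be a centered stationary sequence with marginal distribution $F\in\MDA(\Lambda)\cap{\bf LN}$. If $\bf C_1$--$\bf C_3$ and \eqref{ga} hold, then
\begin{equation}\label{main}
\lim_{n\to\infty}\sup_{x>\delta t_n}\Big|\frac{\P(S_n>x)}{n\ov F(x)}-1\Big|=0\qquad\mbox{for every }\delta>0\,.
\end{equation}
\end{theorem}

The iid hypothesis \eqref{iid} enters only through the second assertion of Lemma~\ref{lem:scale}. Under \eqref{claim}, which is the setting of the proof in \cite{MR}, this assertion follows from the first one, and \eqref{ga} follows from $\bf C_1$. In that case both \eqref{iid} and \eqref{ga} can be deleted from the assumptions.

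\subsection{$X$ has power-law tails}
The same inequalities give Theorem~3.2 of \cite{MR}, which needs no correction; see Section~\ref{sec:proofrv}.

\begin{theorem}\label{thm:rv}
Let $(X_t)$ be centered, stationary and $m$-dependent with $F\in{\bf RV}(\alpha)$, $\alpha>2$. Suppose that $\P(|X_j|>x\mid|X_0|>x)\to0$ as $x\to\infty$ for $j=1,\ldots,m$. Then \eqref{main} holds whenever $t_n/\sqrt{n\log n}\to\infty$.
\end{theorem}

\section{Necessity of the two corrections}\label{sec:sharp}
\begin{proposition}\label{pr:sharp}
Let $F\in\MDA(\Lambda)\cap{\bf LN}$ be centered, and assume $\bf C_1$ and $\bf C_2$.
\begin{enumerate}
\item[\rm 1.] There is a $1$-dependent stationary sequence with marginal distribution $F$ which satisfies \eqref{pair} for $j=1$ and all $\vep>0$, but not \eqref{main}.
\item[\rm 2.] If \eqref{ga} fails, the sequence can be chosen to satisfy all of $\bf C_3$.
\end{enumerate}
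\end{proposition}

Thus positive lags never suffice. Moreover, given $F$, $g$ and $(t_n)$ as in the proposition, $\bf C_3$ implies \eqref{main} {\em if and only if} \eqref{ga} holds.

\begin{proof}
Put $G(x)=x$ in part 1 and $G=g$ in part 2. In both cases there are $x_k,y_k\uparrow\infty$ with $a(x_k)=o(y_k)$ and $y_k=o(G(x_k))$. Since $a'\to0$, we have $a(u_k)=o(y_k)$ for each of the choices $u_k=y_k$, $x_k$, $x_k+y_k$. For these choices \eqref{gumbel} yields
\begin{equation}\label{drop}
\ov F(u_k+y_k)=o(\ov F(u_k))\,,\qquad k\to\infty\,.
\end{equation}
Let $I_k=(x_k+y_k,x_k+2y_k]$ and $J_k=(y_k,2y_k]$. By \eqref{drop}, $F(I_k)\sim\ov F(x_k+y_k)$, $F(J_k)\sim\ov F(y_k)$ and $F(I_k)=o(F(J_k))$. Passing to a subsequence, we may assume that the $I_k$ are disjoint, the $J_k$ are disjoint, $0<F(I_k)\le F(J_k)$, and $F(I)\le1/2$ for $I=\bigcup_kI_k$.

Let $A$ have law $F$. Given $A$, draw $B$ from $F(\,\cdot\mid J_k)$ if $A\in I_k$, and from the probability measure
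\[
\frac{F-\sum_kF(I_k)\,F(\,\cdot\mid J_k)}{1-F(I)}\le2F
\]
if $A\notin I$. Then $B$ has law $F$. Take iid copies $(A_t,B_t)$ of $(A,B)$ and, independently, iid variables $\xi_t$ uniform on $\{0,1\}$. Set $X_t=B_{t-1}$ if $(\xi_{t-1},\xi_t)=(1,0)$, and $X_t=A_t$ otherwise. This sequence is stationary and $1$-dependent with marginal distribution $F$. The law of $(X_0,X_1)$ is a mixture of $F\otimes F$ and the law of $(A,B)$. Hence
\[
\P(|X_0|>u\,,|X_1|>v)\le2\,\P(|X|>u)\,\P(|X|>v)+\P(A\in I\,,B>v)\,.
\]
For $\{u,v\}=\{\vep g(x),\vep x\}$ the first term is $\ex^{-(2+o(1))S(x)}=o(\ov F(x))$. Suppose that $v\ge\vep G(x)$, and let $k$ be the first index with $2y_k>\vep G(x)$. Then $k\to\infty$ as $x\to\infty$, and $y_k=o(G(x_k))$ forces $x_k>x$ for large $x$. So the second term is at most $\ov F(x_k+y_k)=o(\ov F(x))$. This proves \eqref{pair} for $j=1$ in both parts and for $j=-1$ in part 2.

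Finally, fix $n\ge2$. Restricting to $\xi_1=1$, $\xi_2=\cdots=\xi_n=0$, we get
\[
\P(S_n>x_k+2y_k)\ge2^{-n}\,\P(X\ge0)^{n-2}\,F(I_k)\,.
\]
By \eqref{drop}, $F(I_k)/\ov F(x_k+2y_k)\to\infty$. The supremum in \eqref{main} is therefore infinite for every $n\ge2$.
\end{proof}

\begin{example}\label{ex:dips}
The situation of part 2 does occur. Let $d(s)$ be the distance from $s$ to $\{2,4,8,\ldots\}$, put $w(s)=s^{-1}\min(1,s^{-2}+d(s))$, and let
\[
\P(Z>x)=\exp\Big(-\int_1^{\log x}\frac{ds}{w(s)}\Big)\,,\qquad x\ge\ex\,.
\]
This is \eqref{mises} with $a(x)=x\,w(\log x)$, and $a'\to0$ because $w,w'\to0$. We have $a(x)\ge x/(\log x)^3$, with equality when $\log x=2^k$. Further, $1/w(s)=s$ outside the intervals $[2^k-1,2^k+1]$, and the $k$th interval contributes $O(k2^k)$ to the integral. Hence $-\log\P(Z>x)\sim(\log x)^2/2$. It follows that $Z$ is subexponential, since
\[
\P(Z_1+Z_2>x)\le2\,\P(Z>x-\sqrt x)+2\,\P(Z>x/2)\,\P(Z>\sqrt x)\sim2\,\P(Z>x)
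\]
and the matching lower bound holds for all non-negative variables. The law $F$ of $Z-\E[Z]$ has an equivalent tail, so it belongs to $\MDA(\Lambda)\cap{\bf LN}$ with the same $a$.

Take $g(x)=x/(\log x)^2$ for large $x$. By subexponentiality we can choose $t_n\ge n$ such that $\P(S_n'>x)/(n\ov F(x))$ is within $1/n$ of $1$ for $x>t_n/n$. Then $\bf C_1$ and $\bf C_2$ hold, but $g(x)/a(x)=2^k$ when $\log x=2^k$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
For $n\ge1$ and $x,b,h>0$ define $N_i=\{1\le j\le n:|j-i|>m\}$ and
\[
T_i=\sum_{j\in N_i}(X_j\wedge b)\,,\qquad
D_i=\Big\{X_i>\frac x{4m+2}\,,\ \sum_{1\le|j-i|\le m}|X_j|>h\Big\}\,.
\]

\begin{lemma}\label{lem:three}
Let $(X_t)$ be centered, stationary and $m$-dependent with variance $\sigma^2<\infty$, and put $K=(m+1)^2\ex^{m+1}\sigma^2$. Then
\begin{align}
\frac{\P(S_n>x)}n&\ge\ov F(x+2h)\,(1-Kn/h^2)-\P(D_0)\,,\label{low}\\
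\frac{\P(S_n>x)}n&\le n\ov F(b)^2+\P(D_0)\label{up}\\
&\quad+\max_{1\le i\le n}\Big(\P(T_i>x/2)+\E\big[\ov F(x-h-T_i)\,\1(T_i\le x/2)\big]\Big)\,,\nonumber\\
\E[\ex^{T_i/b}]&\le\ex^{Kn/b^2}\,,\qquad1\le i\le n\,.\label{mgf}
\end{align}
\end{lemma}
\begin{proof}
Note that $\P(D_i)=\P(D_0)$ and that $X_i$ is independent of $(X_j)_{j\in N_i}$.

For \eqref{low}, let $H_i$ be the event that $\sum_{j\in N_i}X_j\ge-h$ and $X_j\le h$ for all $j\in N_i$. The sum has variance at most $(2m+1)n\sigma^2$, so Chebyshev's inequality gives $\P(H_i^c)\le(2m+2)n\sigma^2/h^2\le Kn/h^2$. On $\{X_i>x+2h\}\cap H_i\cap D_i^c$ we have $S_n>x$, and $X_i$ is the only summand above $h$. These $n$ events are therefore disjoint, and the probability of each is at least the right-hand side of \eqref{low}.

For \eqref{up}, suppose that $S_n>x$ and let $X_i$ be a largest summand. Then one of the following events occurs:
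\begin{gather*}
\{X_i>b\mbox{ and }X_j>b\mbox{ for some }j\in N_i\}\,,\qquad\{T_i>x/2\}\,,\\
D_i\,,\qquad\{X_i>x-h-T_i\,,\ T_i\le x/2\}\,.
\end{gather*}
Indeed, if the first fails, then no term of $T_i$ is altered by the cap, so $S_n-T_i$ consists of $X_i$ and at most $2m$ neighbors. If the second also fails, then $S_n-T_i>x/2$, and so $X_i>x/(4m+2)$. If the third fails too, the neighbors contribute at most $h$, and the fourth occurs. Summing the four probabilities over $i$ gives \eqref{up}.

For \eqref{mgf}, put $k=m+1$. We have $\ex^u\le1+u+\ex^ku^2$ for $u\le k$, $\E[X\wedge b]\le0$ and $\E[(X\wedge b)^2]\le\sigma^2$. Hence $\E[\ex^{k(X\wedge b)/b}]\le1+K/b^2$. Write $T_i=U_1+\cdots+U_k$, where $U_r$ collects the indices $j\equiv r\pmod k$. Each $U_r$ has at most $n$ terms, and they are independent. By convexity,
\[
\E[\ex^{T_i/b}]\le\frac1k\sum_{r=1}^k\E[\ex^{kU_r/b}]\le(1+K/b^2)^n\le\ex^{Kn/b^2}\,.\qedhere
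\]
\end{proof}

\subsection*{The choice of $b$ and $h$}
It suffices to prove $\P(S_n>x)\sim n\ov F(x)$ along an arbitrary sequence $x=x_n>\delta t_n$. Fix $\gamma\in(0,1/2)$ and set
\[
\ell=\min\Big(\frac x{S(x)}\,,\ \min_{x/4\le u\le x}a(u)\Big)\,,\qquad b=\gamma\,\ell\,,\qquad h=\gamma\,a(x)\,.
\]
Lemma~\ref{lem:scale}, applied to $x$ and (with $\delta/4$) to the minimizing point $u$, gives $\sqrt n=o(\ell)$. Hence $n/h^2\le n/b^2\to0$. By $\bf C_3$, \eqref{ga} and stationarity,
\[
\P(D_0)\le\sum_{1\le|j|\le m}\P\Big(X_0>\frac x{4m+2}\,,|X_j|>\frac{\gamma\,a(x)}{2m}\Big)=o(\ov F(x))\,.
\]

\subsection*{The lower bound}
From \eqref{low} and \eqref{gumbel} we obtain at once
\[
\liminf_{n\to\infty}\frac{\P(S_n>x)}{n\ov F(x)}\ge\ex^{-2\gamma}\,.
\]

\subsection*{The upper bound}
We estimate the three remaining terms of \eqref{up}, uniformly in $i$. By $\bf C_1$ and \eqref{ga}, $b\ge c\,g(x/4)$ for some $c>0$ and all large $n$. Thus $S(b)\ge(1+o(1))S(x)$ by $\bf C_2$ and slow variation. Since $\log n\le2\log x=o(S(x))$ for large $n$,
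\[
n\ov F(b)^2\le\ex^{-(2+o(1))S(x)}=o(\ov F(x))\,.
\]
By \eqref{mgf}, $\E[\ex^{T_i/b}]\le2$ for large $n$. Markov's inequality gives
\[
\P(T_i>x/2)\le2\,\ex^{-x/(2b)}\le2\,\ex^{-S(x)/(2\gamma)}=o(\ov F(x))\,.
\]
Finally, $h\le x/4$ for large $n$, and $a\ge\ell$ on $[x/4,x]$. So \eqref{mises} and \eqref{gumbel} show that, uniformly for $y\le x/2$,
\[
\ov F(x-h-y)\le(1+o(1))\,\ov F(x-h)\,\ex^{y^+/\ell}\le(\ex^\gamma+o(1))\,\ov F(x)\,(1+\ex^{y/b})^\gamma\,.
\]
Put $y=T_i$. Jensen's inequality gives $\E[(1+\ex^{T_i/b})^\gamma]\le3^\gamma$, and therefore
\[
\limsup_{n\to\infty}\frac{\P(S_n>x)}{n\ov F(x)}\le(3\ex)^\gamma\,.
\]
Letting $\gamma\downarrow0$ in the two bounds proves the theorem.\qed

\section{Proof of Theorem~\ref{thm:rv}}\label{sec:proofrv}
Let $x=x_n>\delta t_n$. Considering $x\le n$ and $x>n$ separately, we see that $n\log x=o(x^2)$. Fix $\gamma\in(0,1/2)$ and apply Lemma~\ref{lem:three} with
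\[
h=\gamma x\,,\qquad b=\gamma x/(2\alpha\log x)\,.
\]
Then $n/h^2\to0$ and $n/b^2=o(\log x)$. With $\vep=\gamma/(4m+2)$, the hypothesis, \eqref{balance} and regular variation give
\[
\P(D_0)\le2\sum_{j=1}^m\P(|X_0|>\vep x\,,|X_j|>\vep x)=o(\ov F(x))\,.
\]
Moreover, $n\ov F(b)^2\le x^{2-2\alpha+o(1)}$, and $\P(T_i>\gamma x)\le x^{-2\alpha+o(1)}$ by \eqref{mgf}. Both are $o(\ov F(x))$ because $\alpha>2$. The expression under the maximum in \eqref{up} is at most $\P(T_i>\gamma x)+\ov F((1-2\gamma)x)$. Hence \eqref{low} and \eqref{up} yield
\[
(1+2\gamma)^{-\alpha}\le\liminf_{n\to\infty}\frac{\P(S_n>x)}{n\ov F(x)}\le\limsup_{n\to\infty}\frac{\P(S_n>x)}{n\ov F(x)}\le(1-2\gamma)^{-\alpha}\,,
\]
and we let $\gamma\downarrow0$.\qed

\begin{thebibliography}{99}
\bibitem{AK} {\sc Asmussen, S. and Kroese, D.P.} (2006) Improved algorithms for rare event simulation with heavy tails. {\em Adv. Appl. Probab.} {\bf 38}, 545--558.
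\bibitem{DDS} {\sc Denisov, D., Dieker, A.B. and Shneer, V.} (2008) Large deviations for random walks under subexponentiality: the big-jump domain. {\em Ann. Probab.} {\bf 36}, 1946--1991.
\bibitem{EKM} {\sc Embrechts, P., Kl\"uppelberg, C. and Mikosch, T.} (1997) {\em Modelling Extremal Events for Insurance and Finance.} Springer, Berlin.
\bibitem{FN} {\sc Fuk, D.Kh. and Nagaev, S.V.} (1971) Probability inequalities for sums of independent random variables. {\em Theory Probab. Appl.} {\bf 16}, 643--660.
\bibitem{H} {\sc Hoeffding, W.} (1963) Probability inequalities for sums of bounded random variables. {\em J. Amer. Statist. Assoc.} {\bf 58}, 13--30.
\bibitem{MR} {\sc Mikosch, T. and Rodionov, I.} (2021) Precise large deviations for dependent subexponential variables. {\em Bernoulli} {\bf 27}, 1319--1347. arXiv:2009.05790.
\bibitem{MS} {\sc Mikosch, T. and Samorodnitsky, G.} (2000) The supremum of a negative drift random walk with dependent heavy-tailed steps. {\em Ann. Appl. Probab.} {\bf 10}, 1025--1064.
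\bibitem{MW13} {\sc Mikosch, T. and Wintenberger, O.} (2013) Precise large deviations for dependent regularly varying sequences. {\em Probab. Theory Related Fields} {\bf 156}, 851--887.
\bibitem{MW16} {\sc Mikosch, T. and Wintenberger, O.} (2016) A large deviations approach to limit theory for heavy-tailed time series. {\em Probab. Theory Related Fields} {\bf 166}, 233--269.
\bibitem{N} {\sc Nagaev, S.V.} (1979) Large deviations of sums of independent random variables. {\em Ann. Probab.} {\bf 7}, 745--789.
\bibitem{R} {\sc Rozovskii, L.V.} (1993) Probabilities of large deviations on the whole axis. {\em Theory Probab. Appl.} {\bf 38}, 53--79.
\end{thebibliography}
\end{document}
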